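\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{Class}{The Classification Theorem}
\newtheorem*{Equis}{The Equi-singular Deformation Theorem}
\newtheorem*{Lip}{The Lipschitz Deformation Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem{conv}[lem]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{in}

\begin{document}

\begin{abstract}
We classify the germs in $\mathcal O_2=\C\{x,y\}$, reduced or not, up to bi-Lipschitz right equivalence. The complete invariant is a finite list of Puiseux coefficients. We then decide which deformations are bi-Lipschitz trivial, and trivialize all of these by Lipschitz vector fields with arc-analytic flows. The same method removes the Morse stability hypothesis from the Equi-singular Deformation Theorem of Kuo and Paunescu.
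\end{abstract}

\title[Canyon Symbols, Lipschitz Stability and Equi-singularity]
{Canyon Symbols, Lipschitz Stability\\ and Equi-singularity in $\mathcal O_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kuo and Paunescu (\cite{KP}) trivialize a deformation $F(x,y,t)$ of a germ in $\mathcal O_2$ whenever it is \textit{almost Morse stable}. Their homeomorphisms are real analytic off the origin, carry analytic arcs to analytic arcs up to reparametrization, and distort the distance to the origin by a bounded factor. One would like to drop the hypothesis, and to know when \textit{all} distances can be kept within a bounded factor.

Morse stability does not decide the second question. Consider
\[
Q:=x^4-t^2x^2y^2+y^4,\qquad J:=x^3-3(1+t)^2xy^4+y^6 .
\]
The family $Q$ is not almost Morse stable, yet it is bi-Lipschitz trivial. The family $J$ is Morse stable, yet by Henry and Parusi\'nski (\cite{HP}) its bi-Lipschitz type varies with $t$.

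The underlying problem is to decide, for two given germs $f$ and $g$, whether $f=g\circ\varphi$ for some bi-Lipschitz homeomorphism $\varphi$ of $(\C^2,0)$. In \S\ref{symbol} we attach a finite \textit{symbol} to each tangent line of $f$. The \textit{Classification Theorem} in \S\ref{class} says that the symbols, suitably normalized, form a complete invariant, and that $\varphi$ can always be chosen subanalytic.

In \S\ref{deform} we return to deformations. The \textit{Equi-singular Deformation Theorem} gives the Kuo--Paunescu trivialization under the classical equi-singularity condition alone, which is also necessary. The \textit{Lipschitz Deformation Theorem} gives a necessary and sufficient condition for bi-Lipschitz triviality, and shows that a Lipschitz vector field then exists.

\smallskip

Many bi-Lipschitz invariants were known. The first moduli are those of \cite{HP}. Gradient canyons come from \cite{KKP}. Paunescu and Tib\u ar (\cite{PT}) proved that their degrees and contact orders are invariant, and the invariance of their multiplicities is in \cite{MPT2}. Higher order moduli were found by Migus, Paunescu and Tib\u ar (\cite{MPT1}), who set a complete list as the goal, and by Nguyen (\cite{Ng}). These papers give necessary conditions. A classification was known for weighted homogeneous germs (\cite{CF}, after \cite{FR}, \cite{CR}) and for Lipschitz simple germs (\cite{NRT}). We add two kinds of invariants, namely the initial terms of the differences of polars and a root of unity linking distinct tangent lines, and we prove that there are no others.

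That bi-Lipschitz triviality yields a Lipschitz vector field was known for weighted homogeneous germs (\cite{CR}). It fails for smooth real germs, by \cite{CT}, where the finitely determined case is left open. We settle the holomorphic case in two variables. Without the Lipschitz requirement, arc-analytic trivializations have been obtained from simultaneous resolution (\cite{Kuo}) and from Zariski equi-singularity (\cite{PP}). Our Equi-singular Deformation Theorem is close to those results.

\section{The Canyon Symbol}\label{symbol}

All germs vanish at $0$ and are not identically zero. For a convergent fractional power series $\alpha(y)$, we write $\ord\alpha$ for its order, $\In\alpha$ for its initial term ($\In0:=0$), and $\dot\alpha$ for $d\alpha/dy$.

Let $f$ have order $m$ and initial form $f_m$. The \textit{tangent lines} of $f$ are the components $L$ of $f_m=0$, with multiplicities $k=k_L$. A \textit{frame} at $L$ is a linear coordinate system in which $L=\{x=0\}$. In a frame, $f_m=ux^ky^{m-k}(1+O(x/y))$, $u\ne0$. Weierstrass preparation of $y^{1-m}f_x(wy,y)$ gives
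\begin{equation}\label{fx}
f_x=ku\,y^{m-k}\,U(x/y,y)\prod_\gamma(x-\gamma(y)),\qquad U(0,0)=1,
\end{equation}
with $U$ holomorphic. The $k-1$ series $\gamma$ have order $>1$. They are the \textit{polars at} $L$.

For a polar $\gamma$, let $h:=\ord f(\gamma(y),y)\in(m,\infty]$. Its \textit{degree} is the unique $d\in(1,\infty]$ such that
\begin{equation}\label{degree}
m-k+\sum_{\tg}\min\{d,\ord(\gamma-\tg)\}=h-1,
\end{equation}
the sum being over all polars at $L$, with multiplicity. Integrating (\ref{fx}), we find
\begin{equation}\label{incanyon}
\ord(\alpha-\gamma)=\delta\ge d\quad\Longrightarrow\quad
\ord\,[f(\alpha,y)-f(\gamma,y)]\ge h-1+\delta .
\end{equation}
Thus a polar $\tg$ with $\ord(\tg-\gamma)\ge d$ has the same $h$ and $d$ as $\gamma$. This defines an equivalence relation on the polars, whose classes are the \textit{canyons}.

Let the $j$-th canyon have $n_j$ members, counted with multiplicity, and invariants $h_j$, $d_j$. Its \textit{centre} $\gamma_j$ is the mean of its members, and its \textit{value} is $a_j(y):=f(\gamma_j(y),y)$. We have
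\[
\ord a_j=h_j,\qquad 1<\delta_{ij}:=\ord(\gamma_i-\gamma_j)<\min\{d_i,d_j\}\quad(i\ne j).
\]
A canyon is \textit{finite} if $a_j\ne0$. The other canyons are the multiple roots of $f$. For a finite canyon write
\[
a_j=\alpha_j\,\eta_j(y)^{h_j},\qquad \alpha_j\in\C^*,\quad \eta_j(y)=y+\cdots .
\]
Here ``$+\cdots$'' stands for terms of higher order, and powers of $y+\cdots$ are taken by the binomial series. Such series form a group under composition, in which those congruent to $y$ modulo $y^\delta$ form a normal subgroup.

\begin{defi}
The \textit{symbol} of $f$ at $L$, in the given frame, consists of the following data, up to relabelling of the canyons:
\begin{enumerate}
\item[(i)] $n_j$ and $\In a_j$, for every canyon;
\item[(ii)] $\In(\gamma_i-\gamma_j)=c_{ij}y^{\delta_{ij}}$, for every pair of distinct canyons;
\item[(iii)] $T_{ij}:=\eta_i\circ\eta_j^{-1}\bmod y^{\delta_{ij}}$, for every pair of distinct finite canyons.
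\end{enumerate}
In (iii) only the terms of exponent $<\delta_{ij}$ are kept. If $k=1$ the symbol is empty.
\end{defi}

Primes will always mark objects attached to a second germ $g$. Suppose $f$ and $g$ have the same data (i) and the same $\delta_{ij}$. For a finite canyon, $\psi_j:=(\eta_j')^{-1}\circ\eta_j$ is the unique series with
\begin{equation}\label{psi}
a_j'(\psi_j(y))=a_j(y),\qquad \psi_j=y+\cdots,
\end{equation}
and $T_{ij}=T_{ij}'$ is equivalent to
\begin{equation}\label{psicontact}
\ord(\psi_i-\psi_j)\ge\delta_{ij}.
\end{equation}

\begin{defi}
Let $\kappa$ be the greatest common divisor of the $k_L$. A \textit{root} of $f_m$ is a form $\hat f$ with $\hat f^{\kappa}=f_m$. A frame at $L$ is \textit{normal} for $\hat f$ if
\[
\hat f=x^{k/\kappa}y^{(m-k)/\kappa}(1+O(x/y)).
\]
\end{defi}

\section{The Classification Theorem}\label{class}

\begin{Class}
Let $f,g\in\mathcal O_2$. Fix a root $\hat f$ of $f_m$, and a frame normal for $\hat f$ at each tangent line of $f$. The following are equivalent.
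\begin{enumerate}
\item[(a)] $f=g\circ\varphi$ for a bi-Lipschitz homeomorphism $\varphi$ of $(\C^2,0)$.
\item[(b)] The same holds with $\varphi$ subanalytic.
\item[(c)] There exist a bijection $L\mapsto L'$ between the tangent lines of $f$ and of $g$, a root $\hat g$ of the initial form of $g$, and frames at the $L'$, all normal for $\hat g$, such that for every $L$ the symbol of $f$ at $L$ equals that of $g$ at $L'$.
\end{enumerate}
The frames in {\rm(c)} can be obtained from any prescribed frames by rescaling the two coordinates. If $f$, $g$ are polynomials, $\varphi$ can be taken semialgebraic.
\end{Class}

Replacing $g$ by $g(\Lambda x,cy)$ changes $\gamma_j'$, $a_j'$, $T'_{ij}$ into $\gamma_j'(cy)/\Lambda$, $a_j'(cy)$, $T'_{ij}(cy)/c$. So (c) is decided by finitely many monomial equations in two unknowns for each tangent line.

\begin{example}
Let $f_\phi:=x^3-3xy^{2q}+y^{3q}\phi(y)$, where $q\ge2$ is an integer and $\phi(0)\ne\pm2$. There are two canyons $\pm y^q$, with values $y^{3q}(\phi\mp2)$. The rescalings which preserve the initial form and (ii) replace $\phi$ by $c^{3q}\phi(cy)$, $c^{6q}=1$. Subtracting the two equations (\ref{psi}), we see that (\ref{psicontact}) forces $\psi_\pm\equiv y\bmod y^q$. Hence $f_\phi$ and $f_{\phi_1}$ are bi-Lipschitz equivalent if and only if $\phi(y)\equiv c^{3q}\phi_1(cy)\bmod y^{q-1}$ for such a $c$.
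\end{example}

\begin{example}
\textit{The tangent lines cannot be treated one at a time.} Let
\[
f_{a,b}:=x^3y^3-3xy^9-3x^9y+ay^{13}+bx^{13},\qquad ab\ne0,\quad \hat f=xy .
\]
At $x=0$ there are two canyons $\pm y^3+\cdots$, with values $\mp2y^{12}+ay^{13}+\cdots$, and $T_{+-}=y-ay^2/12$. The germ $f_{a',b'}(\Lambda x,cy)$ has the same initial form and the same symbol at $x=0$ as $f_{a,b}$ exactly when $c^{24}=1$, $\Lambda=c^{-9}$, $a=c^{13}a'$. The root $\hat g$ is then determined by $\Lambda c=(a'/a)^8$. The line $y=0$ is symmetric.

Hence $f_{a,b}$ and $f_{a',b'}$ are equivalent if and only if, possibly after exchanging $a'$ and $b'$, the numbers $(a'/a)^8$ and $(b'/b)^8$ are \textit{the same} cube root of unity. For $\omega:=e^{2\pi\sqrt{-1}/3}$, the germs $f_{1,1}$ and $f_{1,\omega}$ match at each tangent line separately, but are not bi-Lipschitz equivalent.
\end{example}

\section{The Deformation Theorems}\label{deform}

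Let $F\in\C\{x,y,t\}$, $F(0,0,t)\equiv0$, and write $F_t:=F(\cdot,\cdot,t)$, $p:=(x,y)$. We use linear coordinates in which $F_0$ is \textit{mini-regular}, that is, $y=0$ is not a tangent line. A \textit{trivialization} is a homeomorphism germ $H(p,t)=(H_t(p),t)$ with
\[
H_0=id,\qquad H_t(0)=0,\qquad F_t\circ H_t=F_0 .
\]

\begin{conv}
$A\lesssim B$ means $A\le CB$ near $0$ for a constant $C$, and $A\approx B$ means $A\lesssim B\lesssim A$. An \textit{arc} is a real analytic germ $(\R,0)\to(\C^2,0)$.
\end{conv}

\begin{defi}
A \textit{stable system} is a finite set $\Gamma\subset y\,\C\{y^{1/N},t\}$, closed under conjugation of $y^{1/N}$, in which the difference of any two distinct members is a power of $y$ times a unit. We call $F$ \textit{equi-singular} if $F=unit\cdot\prod(x-\zeta_i)^{m_i}$, where the roots $\zeta_i$ form a stable system.
\end{defi}

This is the classical notion (\cite{Zar}): the curves $F_t=0$, with the multiplicities of their branches, have constant embedded topological type. It is therefore necessary for the existence of a trivialization.

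\begin{Equis}
Let $F$ be equi-singular, and let $\Gamma$ be any stable system containing its roots. Then $F$ has a trivialization $H$ with the following properties.
\begin{enumerate}
\item $H$ is real bi-analytic outside the $t$-axis.
\item $\|H_t(p)\|\approx\|p\|$.
\item For every arc $p(\sigma)$ there is $N$ such that $H_t(p(\sigma^N))$ is real analytic in $(\sigma,t)$.
\item For $\gamma\in\Gamma$, $H_t$ carries the curve $x=\gamma(y,0)$ to $x=\gamma(y,t)$. For each rational $q\ge1$ there is a continuous family of homeomorphisms $Z\mapsto Z_t$ of $\C$ such that $H_t$ carries every arc of the form $x=\gamma(y,0)+Zy^q+o(|y|^q)$ to one of the form $x=\gamma(y,t)+Z_ty^q+o(|y|^q)$.
\end{enumerate}
\end{Equis}

\begin{rem}
Property (4) is the action on blurred infinitesimals of \cite{KP}, written bar by bar. If $F$ is almost Morse stable, the Fundamental Lemma of \cite{KP} and its corollary show that the roots and the canonical coordinates of the critical points together form a stable system. With this $\Gamma$, (4) carries critical points to critical points, as in \cite{KP}.
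\end{rem}

\begin{defi}
$F$ is \textit{Lipschitz stable} if the following hold in some mini-regular coordinates.
\begin{enumerate}
\item[(S1)] The order of $F_t$ and the number of its tangent lines are constant.
\item[(S2)] The roots of $\pt_xF_t$ tangent to these lines are the members of a stable system $\Gamma$. Each $a_\gamma:=F(\gamma,y,t)$, $\gamma\in\Gamma$, is zero or a power of $y$ times a unit.
\item[(S3)] For $a_\gamma\ne0$ put $\beta_\gamma:=-\pt_ta_\gamma/\pt_ya_\gamma$. Whenever $a_\gamma a_{\tg}\ne0$,
\[
\ord(\beta_\gamma-\beta_{\tg})\ge\ord(\gamma-\tg).
\]
\end{enumerate}
\end{defi}

Here $\beta_\gamma$ is the speed at which a point must slide along the polar $\gamma$ to stay on its level set. Condition (S3) asks that nearby polars slide at nearly the same speed.

\begin{Lip}
The following are equivalent.
\begin{enumerate}
\item[(a)] $F_{t_\nu}$ is bi-Lipschitz equivalent to $F_0$ for a sequence $0\ne t_\nu\to0$.
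\item[(b)] $F$ is Lipschitz stable.
\item[(c)] There is a Lipschitz field $v(p,t)$, $v(0,t)=0$, with $\pt_tF+v\cdot\nabla F=0$, where $\nabla F:=(\pt_xF,\pt_yF)$.
\item[(d)] $F$ has a bi-Lipschitz trivialization $H$, real bi-analytic outside the $t$-axis, such that $H_t(p(\sigma))$ is real analytic in $(\sigma,t)$ for every arc $p(\sigma)$.
\end{enumerate}
In that case {\rm(S1)--(S3)} hold for all but countably many directions of the $x$-axis.
\end{Lip}

\section{The Gradient Near A Tangent Line}\label{gradient}

Fix a frame at $L$, with $k\ge2$. We work in a narrow cone $|x|<\epsilon_0|y|$, $|y|<\epsilon_0$, or rather on its covering $y=s^N$, where all our series are single-valued. Put
\[
\rho_j:=|x-\gamma_j(y)|+|y|^{d_j},\qquad \rho:=\min_j\rho_j,\qquad
M:=|y|^{m-k}\prod_j\rho_j^{n_j},
\]
with $|y|^\infty:=0$. The $\rho_j$ have bounded gradients.

\begin{lem}\label{grad}
We have $\|\nabla f\|\approx M$.

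Let $\gamma$ be the centre or a member of the $j$-th canyon, $X:=x-\gamma(y)$, and write $f=a(y)+R(X,y)$, where $a:=f(\gamma,y)$. At points where $|X|\lesssim\rho$, in particular if $\gamma$ is the nearest centre or the nearest polar,
\begin{gather}
|R|+|y\,\pt_yR|\lesssim|X|M,\label{R}\\
|f_y-\dot a|\lesssim(|x/y|+o(1))M,\qquad |\dot a|\lesssim |y|^{d_j}M/\rho_j .\label{fy}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{fx}), $|f_x|\lesssim M$. If $|X|\lesssim\rho$ at $p$, then $\rho_i(p)\approx|X|+\rho_i(\gamma(y),y)$ for all $i$, and the last term is zero or comparable to a power of $|y|$. So $|f_x|\lesssim M(p)$ at all points $(\gamma(y_1)+X_1,y_1)$ with $|X_1|\le|X|$, $|y_1-y|\le|y|/2$. Integration in $X_1$ and Cauchy's inequality in $y_1$ give (\ref{R}).

The identity $\pt_yR=f_y+\dot\gamma f_x-\dot a$ gives the first part of (\ref{fy}). By (\ref{degree}), $|\dot a|\approx M(\gamma(y),y)$, which gives the second. Hence $\|\nabla f\|\lesssim M$.

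Now let $\gamma_j$ be the nearest centre. For $i\ne j$ we have $|x-\gamma_i|\ge|\gamma_i-\gamma_j|/2$, which is much larger than $|y|^{d_i}$. If also $|X|\ge C|y|^{d_j}$, $C$ large, then (\ref{fx}) gives $|f_x|\approx M$. Otherwise $|\dot a|\approx M$ and $x/y=o(1)$, so $|f_y|\approx M$.
\end{proof}

Every disc of radius $r$ in the $x$-plane contains a point at distance $\gtrsim r$ from all the $\gamma_j(y)$. It follows that, for balls inside the cone,
\begin{equation}\label{sup}
\sup_{B(p,r)}\|\nabla f\|\approx|y|^{m-k}\prod_j(\rho_j(p)+r)^{n_j}.
\end{equation}

The next lemma will take care of the multiple roots.

\begin{lem}\label{mean}
Let $\emptyset\ne\Gamma_0\subset\Gamma$ be finite sets of series. Suppose series $\psi_\gamma$, $\gamma\in\Gamma_0$, satisfy $\ord(\psi_\gamma-\psi_{\tg})\ge\ord(\gamma-\tg)$. For $\gamma\in\Gamma-\Gamma_0$, let $\psi_\gamma$ be the mean of the $\psi_{\tg}$ over the $\tg\in\Gamma_0$ maximizing $\ord(\gamma-\tg)$. Then the inequality holds throughout $\Gamma$.
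\end{lem}

\begin{proof}
Let $\ord(\gamma-\tg)=\delta$. If $\{\alpha\mid\ord(\alpha-\gamma)\ge\delta\}$ meets $\Gamma_0$, both means are taken over members of this set. Otherwise they are taken over the same subset of $\Gamma_0$.
\end{proof}

\section{Proof Of The Classification Theorem: Necessity}\label{necessity}

Let $f=g\circ\varphi$, with $\varphi$ bi-Lipschitz. We prove (c). Steps One to Four are valid in arbitrary frames. The first three recover, in the form we need, results of \cite{HP}, \cite{PT}, \cite{MPT1}, \cite{MPT2}. The use of Liouville's theorem in the fourth has a precedent in the weighted homogeneous case (\cite{FR}, \cite{CF}).

\medskip

\textit{Step One. Tangent lines.} We have $\|\varphi(p)\|\approx\|p\|$ and $\|\nabla g\|\circ\varphi\approx\|\nabla f\|$. So $f$ and $g$ have the same order $m$. The direction of $p\to0$ approaches the tangent lines exactly when $f(p)=o(\|p\|^m)$. By connectedness there is a bijection $L\mapsto L'$ such that $\varphi$ and $\varphi^{-1}$ carry narrow cones about $L$, $L'$ into narrow cones about $L'$, $L$.

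Any limit $\varphi_0$ of the maps $p\mapsto\varphi(rp)/r$, $r\to0$, is a bi-Lipschitz homeomorphism with $g_m\circ\varphi_0=f_m$ and $\varphi_0(L)=L'$. Comparing orders of vanishing gives $k_L=k_{L'}$.

Fix $L$ with $k\ge2$. The cones have fundamental group $\Z$, so $\varphi$ and $\varphi^{-1}$ lift to mutually inverse maps of the $N$-fold coverings. Write the lift as $(x,s)\mapsto(x',s')$, $y'=(s')^N$.

\medskip

\textit{Step Two. Canyons.} The suprema (\ref{sup}) for $f$ at $p$ and for $g$ at $\varphi(p)$ are comparable. Taking $r$ to be a small multiple of $\rho(p)$ gives $\rho(p)\lesssim\rho'(\varphi(p))$. By symmetry, $\rho'\circ\varphi\approx\rho$.

Let $p_j(s)$ be the point of $x=\gamma_j$ over $s$. There $\rho=|y|^{d_j}$, so $\rho'_{j'}(\varphi(p_j))\lesssim|y|^{d_j}$ for some $j'$. The point of $x'=\gamma'_{j'}$ over $s'$ has $\rho'=|y'|^{d'_{j'}}$. Its preimage is within $O(|y|^{d_j})$ of $p_j$, so it has $\rho\approx|y|^{d_j}$. Hence $d'_{j'}=d_j$ when $s$ is small.

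The regions $\rho'_i\le C|y'|^{d'_i}$ are disjoint near $0$, so $j'$ is independent of $s$. The Lipschitz property along $s=const$ now gives $\rho'_{j'}\circ\varphi\lesssim\rho_j$. The same argument for $\varphi^{-1}$ shows that $j\mapsto j'$ is a bijection. After relabelling,
\[
d'_j=d_j,\qquad \rho'_j\circ\varphi\approx\rho_j .
\]
Evaluation at $p_i$ gives $\delta'_{ij}=\delta_{ij}$. Lemma \ref{grad} gives $\prod\rho_i^{n_i}\approx\prod\rho_i^{n'_i}$. Evaluate this where $|x-\gamma_j|=|y|^q$, and let $q$ vary between $\max\{1,\max_{i\ne j}\delta_{ij}\}$ and $d_j$. We obtain $n'_j=n_j$. Then $h'_j=h_j$ by (\ref{degree}).

Suppose no canyon is finite. If $f$ has $e$ distinct roots tangent to $L$, exactly $k-e$ polars are roots of $f$. So $e=1$, there is one canyon, and the symbols agree in all frames. In the next two steps we assume that some canyon is finite.

\medskip

\textit{Step Three. Values.} Let $s'_j$, $y'_j$ denote $s'$, $y'$ at $p_j(s)$. For a finite canyon, (\ref{R}) gives
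\begin{equation}\label{values}
a_j(y)=a_j'(y'_j)+O(|y|^{h_j-1+d_j}).
\end{equation}
So $(s'_j/s)^{Nh_j}\to\alpha_j/\alpha'_j$. As a punctured disc is connected, $s_j'/s$ has a limit $\lambda\ne0$. A point over $s$ with $x=o(|y|)$ is within $o(|y|)$ of $p_j(s)$, so $s'/s\to\lambda$ along all such points.

Rescale $y'$ so that $\lambda=1$. Then (\ref{values}) gives $\In a_j'=\In a_j$, and $y'_j=\psi_j(y)+O(|y|^{d_j})$, with $\psi_j$ as in (\ref{psi}). Since $|y'_i-y'_j|\lesssim|y|^{\delta_{ij}}$, we obtain (\ref{psicontact}). Thus the data (i) and (iii) agree.

\medskip

\textit{Step Four. Differences of centres.} Fix $j$, and consider
\[
\Lambda_j:=\frac{x'-\gamma'_j(y')}{x-\gamma_j(y)}\quad\text{on}\quad
W_\ve:=\{|y|^{d_j}/\ve<|x-\gamma_j|<\ve|y|,\ |y|<\ve\}.
\]
We claim that $\Lambda_j$ tends to a non-zero constant as $\ve\to0$.

Take points $p_\nu\in W_{\ve_\nu}$, $\ve_\nu\to0$. We suppress the index $\nu$ and pass to subsequences freely. Put $r:=x-\gamma_j(y)\in\C$, and let $p_j'$ be the point of $x'=\gamma'_j$ over $s'_j$. By Step Two, $\varphi(p_j)-p_j'=o(|r|)$. The maps
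\[
Z=(Z_1,Z_2)\mapsto[\varphi(p_j+rZ)-p_j']/r
\]
converge locally uniformly to a Lipschitz map $(\phi_1,\phi_2)$ of $\C^2$ fixing $0$. As $\dot\gamma_j'\to0$, we have $\Lambda_j(p_\nu)\to\phi_1(1,0)$.

We may assume that each $(\gamma_j-\gamma_i)/r$ has a limit in $\C\cup\{\infty\}$. Let $I$ be the set of $i$ with finite limit. Then $j\in I$, and $|y|^{d_i}=o(|r|)$ for all $i\in I$. Put
\[
n_I:=\sum_{i\in I}n_i,\qquad A:=y^{m-k}\,r^{n_I}\prod_{i\notin I}y^{n_i\delta_{ij}}.
\]
By (\ref{fx}), $f_x(p_j+rZ)/A$ tends to a polynomial in $Z_1$ of degree $n_I$, with leading coefficient $ku\prod_{i\notin I}c_{ji}^{n_i}$. By (\ref{fy}), $f_y(p_j+rZ)/A\to0$. Hence $[f(p_j+rZ)-f(p_j)]/(rA)$ tends to a primitive $P(Z_1)$ of that polynomial.

In the same way, and with the same $A$, the germ $g$ at $p_j'$ yields a polynomial $\tilde P$. Since $g(p_j')-f(p_j)=o(|rA|)$,
\[
\tilde P(\phi_1(Z_1,Z_2))=P(Z_1).
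\]
Being continuous, $\phi_1$ is independent of $Z_2$. It is holomorphic off a finite set, hence entire. Being Lipschitz, it equals $\Lambda Z_1$, where
\[
\Lambda^{n_I+1}\,u'\prod_{i\notin I}(c'_{ji})^{n_i}=u\prod_{i\notin I}c_{ji}^{n_i}.
\]
So the limit values of $\Lambda_j$ lie in a finite subset of $\C^*$. The $W_\ve$ are nested and connected, and the claim follows.

Along $x=y^q$, $y>0$, with $q>1$ close to $1$, the limit of $\Lambda_j$ is that of $x'/x$. It is therefore independent of $j$. Rescale $x'$ to make it $1$. For $i\ne j$, the point $p_i(s)$ lies in $W_\ve$ when $s$ is small, and there $x'=\gamma_i'(y')+O(|y|^{d_i})$. Hence $c'_{ij}=c_{ij}$, and the symbols agree.

\medskip

\textit{Step Five. The root.} Let $D:=\{p\ne0\mid|f_m(p)|\ge\|p\|^{m+1/2}\}$. Its intersection with a small ball is connected. On $D$,
\[
g_m(\varphi(p))=f_m(p)+O(\|p\|^{m+1})=f_m(p)(1+o(1)).
\]
So $\hat g\circ\varphi/\hat f\to1$ on $D$, for a suitable root $\hat g$.

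At a line with a finite canyon, the curve $x=y^q$ above lies in $D$, and $x'/x\to1$, $y'/y\to1$ along it. Hence the rescaled frame at $L'$ is normal for $\hat g$. At any other line the symbol does not depend on the frame, which we simply rescale to be normal. This proves (c).\qed

\section{Proof Of The Classification Theorem: Sufficiency}\label{sufficiency}

Assume (c). We prove (b). In the normal frames $u=u'=1$. In a narrow cone about $L$ define
\begin{equation}\label{ThetaL}
\Theta_L(x,y):=(y\,\theta_L(x/y),y),\qquad \hat g(\theta_L(w),1)=\hat f(w,1),\quad\theta_L(w)=w+\cdots .
\end{equation}
By Lemma \ref{homog} in the Appendix, these maps extend to a homogeneous diffeomorphism $\Theta$ of $\C^2-\{0\}$ with $g_m\circ\Theta=f_m$. We construct $\varphi$ near each multiple line $L$, then join it to $\Theta$.

The bijection of canyons matching the symbols is unique. Indeed, two such differ by a permutation $\pi$ preserving (ii). Along a non-trivial cycle of $\pi$, the differences $\gamma_{\pi j}-\gamma_j$ would have a common initial term and sum zero, which is impossible. The bijection therefore commutes with conjugation. All constructions below treat the indices symmetrically, so they descend from the covering to the cone.

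We fix a semialgebraic $C^1$ function $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For maps which are not holomorphic, $\pt_x$ and $\pt_y$ denote the real-linear partial differentials.

\medskip

\textit{Step One. An approximate solution.} Define $\psi_j$ by (\ref{psi}) for finite canyons, and by Lemma \ref{mean} for the others. If no canyon is finite, take $\psi_j:=y$. Then (\ref{psi}) and (\ref{psicontact}) hold for all indices. Put
\[
\Psi_j(x,y):=\bigl(x-\gamma_j(y)+\gamma'_j(\psi_j(y)),\ \psi_j(y)\bigr).
\]
By (ii), (\ref{psicontact}) and $\dot\gamma_j'\to0$, we have $\Psi_i-\Psi_j=(o(|y|^{\delta_{ij}}),O(|y|^{\delta_{ij}}))$.

Let $\{\chi_j\}$ be the partition of unity proportional to the functions $\prod_{i\ne j}\chi(|x-\gamma_j|/|x-\gamma_i|)$. With $r:=\min|x-\gamma_i|$, we have $\pt_x\chi_j=O(1/r)$ and $\pt_y\chi_j=o(1/r)$. Where the supports of $\chi_i$ and $\chi_j$ meet, $|y|^{\delta_{ij}}\lesssim r$. Put $\Psi:=\sum\chi_j\Psi_j=(x_1,y_1)$. If $\gamma_j$ is the nearest centre, then $\Psi-\Psi_j=(o(\rho),O(\rho))$, and
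\begin{equation}\label{DPsi}
dx_1=dx+o(1),\qquad \pt_yy_1=1+o(1),\qquad\pt_xy_1=O(1).
\end{equation}
In each region $|x-\gamma_j|\le C|y|^{d_j}$ we have $\Psi=\Psi_j$ near $0$.

\medskip

\textit{Step Two. Correction outside the canyons.} Take a small $\ve$. In this step the implied constants do not depend on $\ve$, while $|y|$ is small in terms of $\ve$. Let
\[
\Omega:=\{|x|\le2\ve|y|,\ \rho>0,\ |x-\gamma_i|\ge|y|^{d_i}/\ve\ \text{ for all }i\}.
\]
Take $p\in\Omega$, with nearest centre $\gamma_j$, and $X:=x-\gamma_j$. By (\ref{psi}),
\[
g(\Psi_j(p))-f(p)=\int_0^X\bigl[g_x(\gamma_j'(\psi_j)+z,\psi_j)-f_x(\gamma_j+z,y)\bigr]dz .
\]
By (\ref{fx}) and (ii), both terms of the integrand are
\[
ky^{m-k}\prod_i(z+\gamma_j-\gamma_i)^{n_i}+O(\ve M),\qquad M=M(p).
\]
So the integral is $O(\ve\rho M)$.

Consider points $(x',y')=\Psi_j(p)+(O(\sqrt\ve\rho),O(\rho))$. There $y'=y(1+O(\ve))$, and $x'-\gamma'(y')=(x-\gamma_i(y))(1+O(\sqrt\ve))$ for each polar $\gamma'$ in the $i$-th canyon of $g$. By (\ref{fx}) and (\ref{fy}),
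\begin{equation}\label{box}
g_x=f_x(p)(1+O(\sqrt\ve)),\qquad|f_x(p)|\approx M,\qquad |g_y|+|f_y(p)|=O(\ve M).
\end{equation}
Hence $g(\Psi(p))-f(p)=O(\ve\rho M)$, and the equation
\begin{equation}\label{xi}
g(x_1+\xi,y_1)=f(p)
\end{equation}
has exactly one solution with $|\xi|\le\sqrt\ve\rho$. It is $C^1$ in $p$, and $\xi=O(\ve\rho)$. Differentiating (\ref{xi}), and using (\ref{DPsi}) and (\ref{box}), we get $d\xi=O(\sqrt\ve)$. We extend $\xi$ continuously by $0$ over the multiple roots.

Up to an error $O(\sqrt\ve)$, the differential of $(x_1+\xi,y_1)$ is block triangular, bounded, with the identity on the diagonal. Fix $\ve$ small. Integration along segments shows that this map is locally bi-Lipschitz with uniform constants, also across the multiple roots.

\medskip

\textit{Step Three. Correction inside a finite canyon.} In the region $|X|\le3|y|^{d_j}/\ve$, $X:=x-\gamma_j$, put
\[
x':=x_1+\bigl[1-\chi(\ve|X|/|y|^{d_j})\bigr]\xi .
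\]
By Step Two, $\pt_xx'=1+O(\sqrt\ve)$, with a constant independent of $\ve$. From now on constants may depend on $\ve$.

By Lemma \ref{grad}, $f_y=(1+o(1))\dot a_j$ and $f_x=O(|\dot a_j|)$ in this region. The same estimates hold for $g$ within $O(|y|^{d_j})$ of $\Psi_j(p)$. Differentiating (\ref{xi}) in $y$ now gives $\pt_y\xi=o(1)$. Hence $\pt_yx'=o(1)$.

By (\ref{R}) and (\ref{psi}), $g(x',\psi_j)-f(p)=O(|y|^{d_j}|\dot a_j|)$. So the equation $g(x',y')=f(p)$ has a unique solution $y'=\psi_j+O(|y|^{d_j})$. It equals $\psi_j$ when $|X|\ge2|y|^{d_j}/\ve$. From $g_y\,dy'=df-g_x\,dx'$ we get $\pt_yy'=1+o(1)$ and $\pt_xy'=O(1)$. Thus the differential of $(x',y')$ and its inverse are bounded.

Steps Two and Three together define a map $\varphi_L$ on $|x|\le2\ve|y|$. It is locally bi-Lipschitz with uniform constants, and $g\circ\varphi_L=f$.

\medskip

\textit{Step Four. Joining the cones.} Where $\ve/2\le|x/y|\le2\ve$, the maps $\Psi(rp)/r$ tend to the identity in $C^1$ as $r\to0$. By the uniqueness in (\ref{xi}), $\varphi_L(rp)/r\to\Theta_L(p)$ in $C^1$ there. We may assume $\Theta=\Theta_L$ for $|x|\le2\ve|y|$. Define
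\[
\varphi_1:=\Theta+\chi(|x|/\ve|y|)\,(\varphi_L-\Theta)
\]
near each multiple line, and $\varphi_1:=\Theta$ elsewhere.

Outside the cones $|x|<\ve|y|/2$ about the multiple lines, $\varphi_1(rp)/r\to\Theta(p)$ in $C^1$, and $\nabla g_m(\Theta(p))\ne0$. Let $\mathbf n(p)$ be the unit vector in the direction of $\overline{\nabla g_m}(\Theta(p))$. The Implicit Function Theorem, applied to the rescaled maps, solves
\[
g(\varphi_1(p)+z(p)\,\mathbf n(p))=f(p),\qquad z=o(\|p\|),\quad dz=o(1).
\]
By uniqueness, $z=0$ where $|x|\le\ve|y|$, and we extend it by $0$.

The map $\varphi:=\varphi_1+z\mathbf n$ satisfies $g\circ\varphi=f$ and $\|\varphi(p)\|\approx\|p\|$. Off $0$ it is locally bi-Lipschitz with uniform constants, hence a local homeomorphism. Over a small punctured ball it is proper, so it is a covering. A punctured ball in $\C^2$ is simply connected. Thus $\varphi$ is a homeomorphism germ, and $\varphi$, $\varphi^{-1}$ are Lipschitz.

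We built $\varphi$ from finitely many holomorphic germs by semialgebraic operations and by taking unique solutions of equations. So $\varphi$ is subanalytic. If $f$, $g$ are polynomials, these germs are algebraic, and $\varphi$ is semialgebraic. As (b) implies (a), the proof is complete.\qed

\section{The Trivialization Vector Fields}\label{fields}

Let $\Gamma$ be a stable system, and $r:=\min_{\gamma\in\Gamma}|x-\gamma(y,t)|$. For $\gamma\in\Gamma$ and rational $q>1$, the \textit{chart} $(\gamma,q)$ has coordinates $(Z,s,t)$, where
\[
y=s^N,\qquad X:=x-\gamma(y,t)=Zy^q,\qquad Nq\in\Z .
\]
A point $(Z,0,t)$ is \textit{free} if near it every $x-\tg$, $\tg\in\Gamma$, is a power of $s$ times a unit. This excludes finitely many $Z$, among them $0$. We fix a large $q_0$, exceeding all contact orders in $\Gamma$ and all finite canyon degrees of $F_0$, and count $(0,0,t)$ as free too when $q\ge q_0$. At a free point every $X/(x-\tg)$ is holomorphic.

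We also use the blow-up of the $t$-axis, with $s$ a local equation of the exceptional divisor. Its \textit{free} points are the directions not tangent to a member of $\Gamma$.

The following formula is a variant of the arc-analytic Whitney interpolation of \cite{PP}.

\begin{lem}\label{interp}
Let $\Gamma\ne\emptyset$. Suppose the vectors $v_\gamma\in y\,\C\{y^{1/N},t\}^2$, $\gamma\in\Gamma$, are compatible with conjugation, and $\ord(v_\gamma-v_{\tg})\ge\ord(\gamma-\tg)$. Then there exist a field $v_0(p,t)$ and a function $r_*\approx r$ such that:
\begin{enumerate}
\item $v_0$ is Lipschitz, and $v_0=v_\gamma$ on $x=\gamma$;
\item $v_0$ is a quotient of real analytic germs whose denominator has no zero off the $t$-axis, and $r_*^2$ is real analytic off the $t$-axis;
\item $(v_0-v_\gamma)/X$ and $r_*^2/|X|^2$ are real analytic at the free points of the charts $(\gamma,q)$, and at the points of $x=\gamma$ off the $t$-axis; so are $v_0/s$ and $r_*^2/|s|^2$ at the free points of the blow-up.
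\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ have $e$ members, and $K:=e!$. For $1\le i\le e$ put
\[
S_i:=\sum_\gamma(x-\gamma)^{-i},\qquad S^v_i:=\sum_\gamma(x-\gamma)^{-i}v_\gamma,\qquad
\Delta:=\sum_i|S_i|^{2K/i}.
\]
The first $e$ power sums of $e$ numbers vanish together only at the origin. By homogeneity, $\Delta\approx r^{-2K}$. Define
\[
r_*:=\Delta^{-1/2K},\qquad v_0:=\Delta^{-1}\sum_i|S_i|^{2K/i-2}\,\bar S_i\,S^v_i .
\]
With $\Pi:=\prod(x-\gamma)$, the functions $\Pi^iS_i$ and $\Pi^iS_i^v$ are holomorphic in $(x,y,t)$. Also $|\Pi|^{2K}\Delta\approx(|\Pi|/r)^{2K}$ has no zero off the axis. This proves (2) for $v_0$.

At the points named in (3), $X^iS_i$ and $X^{i-1}(S_i^v-v_\gamma S_i)$ are holomorphic, and $|X|^{2K}\Delta>0$. On the blow-up the same holds for $s^iS_i$, $s^{i-1}S_i^v$ and $|s|^{2K}\Delta$. This proves (3) and the rest of (2).

For (1), take a point with $r>0$, and let $\mathbf c$ be the value there of $v_\gamma$, $\gamma$ the nearest member. All the $\tg$ and $v_{\tg}$ have bounded derivatives. So on a ball of radius a small multiple of $r$ we have $\|v_{\tg}-\mathbf c\|\lesssim|x-\tg|$ for every $\tg$. Hence $|S_i|\lesssim r^{-i}$ and $\|S_i^v-\mathbf cS_i\|\lesssim r^{1-i}$ on the ball. Cauchy's inequalities now bound the differential of $v_0-\mathbf c$.
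\end{proof}

Call $V=\pt_t+v$ \textit{tame} if it is real analytic off the $t$-axis, lifts real analytically at all free points, and satisfies
\[
\|v\|\lesssim\|p\|,\qquad |V(x-\gamma)|\lesssim|x-\gamma|\quad(\gamma\in\Gamma).
\]
In a chart, the lift is analytic as soon as $VX/X$ and $Vy/y$ are. On the blow-up it suffices that $v/s$ be analytic. For tame $V$, let $P(p,t,\tau)$, $0\le\tau\le1$, be the solution of
\begin{equation}\label{ode}
dP/d\tau=t\,v(P,\tau t),\qquad P|_{\tau=0}=p,
\end{equation}
and put $H_t(p):=P(p,t,1)$.

\begin{lem}\label{flow}
If $V$ is tame and $VF=0$, then $H$ is a trivialization, real bi-analytic off the $t$-axis. Along trajectories, $\|p\|$ and each $|x-\gamma|$ change by a bounded factor. For every arc $p(\sigma)$ there is $N$ such that $P(p(\sigma^N),t,\tau)$ is real analytic in $(\sigma,t,\tau)$.
\end{lem}

\begin{proof}
The first two assertions follow from Gronwall's inequality. Take a non-constant arc. If it is tangent to no member of $\Gamma$, lift it to the blow-up. Otherwise let $\gamma$ be a member with which it has the highest order of contact, $q$, and lift $p(\sigma^N)$ to the chart $(\gamma,q)$. If the arc lies in $x=\gamma$, use $q=q_0$.

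The lifted arc is analytic and starts at a free point. By the bounded factor estimates, its trajectories stay in a compact subset of the domain where the lifted field is analytic. The conclusion follows from analytic dependence on initial data and parameters.
\end{proof}

\section{Proof Of The Equi-singular Deformation Theorem}

Apply Lemma \ref{interp} to the vectors $(\pt_t\gamma,0)$, and again to the vectors $(y\pt_y\gamma,y)$. Call the resulting fields $v_0$ and $w$. Their second components are $0$ and $y$. Regarding them as derivations, put
\[
E:=(\pt_t+v_0)F/F,\qquad A:=wF/F,\qquad B:=\pt_xF/F,
\]
\[
v:=v_0-E\,\frac{\bar A\,w+r_*^2\bar B\,\pt_x}{|A|^2+r_*^2|B|^2}.
\]
Then $V:=\pt_t+v$ annihilates $F$.

By Lemma \ref{interp}(1), $(\pt_t+v_0)(x-\gamma)$ and $w(x-\gamma)$ are $O(|x-\gamma|)$. Differentiating the factorization of $F$ logarithmically, we see that $E$, $A$ and $rB$ are bounded. We claim that
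\begin{equation}\label{denominator}
|A|+r|B|\gtrsim1 .
\end{equation}

Suppose $A\to0$ and $rB\to0$ along a sequence tending to the axis. We may assume that $y\ne0$, $r>0$, and that the nearest member $\gamma$ is fixed. Put $X:=x-\gamma$. For any real $q$, the field
\[
D_q:=y\pt_y+(y\pt_y\gamma+qX)\pt_x
\]
differs from $w$ by $O(r)\pt_x$. So $D_qF/F\to0$. We have $D_qX=qX$, and for a root $\zeta\ne\gamma$ with $\delta:=\ord(\gamma-\zeta)\ge1$,
\[
\frac{D_q(x-\zeta)}{x-\zeta}=q+(\delta-q+o(1))\frac{\gamma-\zeta}{x-\zeta},\qquad
\Bigl|\frac{\gamma-\zeta}{x-\zeta}\Bigr|\le2 .
\]
Along a subsequence each $|y|^\delta/|X|$ has a limit in $[0,\infty]$, which is finite and non-zero for at most one $\delta$. Take $q$ to be this $\delta$, or $1$ if there is none. Then each logarithmic derivative above tends to $q$ or to $\delta$. So $D_qF/F$ has a limit $\ge m$, a contradiction.

By (\ref{denominator}), $V$ satisfies the inequalities required of a tame field, and $Vy=O(|y|)$. By Lemma \ref{interp}(3), $E$, $A$ and $XB$ are real analytic at the free points of the charts, and along $x=\gamma$ off the axis. Hence so are $VX/X$ and $Vy/y$. At the free points of the blow-up, $F=s^m\cdot unit$, so $E$, $A$, $sB$ and $v/s$ are real analytic. Thus $V$ is tame. Lemma \ref{flow} gives (1), (2), (3) and the first part of (4).

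For the second part, use the chart $(\gamma,q)$, or the blow-up if $q=1$. If $Z$ is the coefficient of $y^q$ in some $(\tg-\gamma)(y,0)$ of order $\ge q$, let $Z_t$ be that coefficient in $(\tg-\gamma)(y,t)$. The assertion then holds because the condition $x-\tg=o(|y|^q)$ persists along the flow. Any other $Z$ is free, and we let $Z_t$ be its image under the lifted flow on $s=0$. The distances to the finitely many exceptional values change by bounded factors, and the flow is reversible. So $Z\mapsto Z_t$ is a continuous family of homeomorphisms.\qed

\section{Proof Of The Lipschitz Deformation Theorem}

Clearly (c) and (d) each imply (a).

\medskip

\textit{{\rm(a)} implies {\rm(b)}.} By \S\ref{necessity}, $F_{t_\nu}$ and $F_0$ have the same order and the same number of tangent lines. These numbers are constant for small $t\ne0$, so (S1) holds. The tangent lines $x=l(t)y$ are then holomorphic in $t$, with constant multiplicities.

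We first choose the coordinates. For a single germ $f$, in a frame at $L$, consider the $k-1$ roots of $f_x+\mu f_y$ tangent to $L$, where $\mu\in\C$. For a finite canyon, (\ref{fx}) and (\ref{fy}) give
\[
(f_x+\mu f_y)(\gamma_j+Zy^{d_j},y)=y^{h_j-1}\,[P_j(Z)+\mu h_j\alpha_j+o(1)],\qquad\deg P_j=n_j .
\]
For all but finitely many $\mu$, this canyon contributes $n_j$ distinct roots, with mutual contact order $d_j$, along which $f$ has order $h_j$. Any other canyon contributes its centre, with multiplicity $n_j$.

So, for all but finitely many directions of the $x$-axis, the following are determined by the numbers $n_j$, $d_j$, $h_j$, $\delta_{ij}$: the number of distinct polars at $L$, the sum of their mutual contact orders, and the list of the orders of $f$ along them. Choose a direction which has this property for $F_0$ and all the $F_{t_\nu}$. By \S\ref{necessity}, these three quantities, totalled over all $L$, are the same for $F_0$ and $F_{t_\nu}$.

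Use the frames $(x-l(t)y,y)$. Let $W_L(w,y,t)$ be the reduced Weierstrass polynomial whose roots are the $\gamma/y$, $\gamma$ a polar at $L$. For small $t\ne0$, $F_t$ has $\deg W_L$ distinct polars at $L$, and $F_0$ has at most as many. The totals agree, so $W_L|_{t=0}$ is reduced.

The order in $y$ of the discriminant of $W_L$ can only go up at $t=0$, and again the totals agree. So the discriminant is a power of $y$ times a unit. The Puiseux theorem with parameter (\cite{Zar}, \cite[\S2]{PP}) states that the roots of such a polynomial lie in $\C\{y^{1/N},t\}$. Their differences divide the discriminant, so the polars form a stable system. Each $\ord a_\gamma$ can only go up at $t=0$, and the lists agree, so none does. This proves (S2).

In particular, the centres and the values $a_j(y,t)=\alpha_j(t)y^{h_j}+\cdots$ are holomorphic in $t$. Fix a line having a finite canyon, and apply Step Three of \S\ref{necessity} to $f=F_{t_\nu}$, $g=F_0$. Along a subsequence, the bijections of lines and canyons are fixed. The constants $\lambda_\nu$ satisfy $\lambda_\nu^{Nh_j}=\alpha_j(t_\nu)/\alpha_j'$. So along a further subsequence $\lambda_\nu=\lambda(t_\nu)$ with $\lambda$ holomorphic, and $\lambda(t)^{Nh_j}\equiv\alpha_j(t)/\alpha'_j$ for all finite canyons.

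Hence there are series $\psi_j(y,t)$, holomorphic in $t$, with
\[
a_j(y,t)=a_j'(\psi_j(y,t)),\qquad\psi_j^{1/N}=\lambda(t)y^{1/N}+\cdots .
\]
The inequality $\ord(\psi_i-\psi_j)\ge\delta_{ij}$ holds at each $t_\nu$, hence identically. It passes to the series
\[
\beta_j:=-\pt_ta_j/\pt_ya_j=-\pt_t\psi_j/\pt_y\psi_j .
\]
Finally, let $\gamma$, $\tg$ be members or the centre of one finite canyon, with contact order $\delta$. By (\ref{incanyon}), $a_{\tg}=a_\gamma(1+O(y^{\delta-1}))$. So $\ord(\beta_\gamma-\beta_{\tg})\ge\delta$. Together these inequalities give (S3).

\medskip

\textit{{\rm(b)} implies {\rm(c)}.} Extend $\beta_\gamma$ to all of $\Gamma$ by Lemma \ref{mean}, or by $0$ if every $a_\gamma$ vanishes. By (S3), Lemma \ref{interp} applies to
\[
v_\gamma:=(\pt_t\gamma+\beta_\gamma\pt_y\gamma,\ \beta_\gamma).
\]
Let $v_0$ be the resulting field ($v_0:=0$ if $\Gamma=\emptyset$), and put
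\[
E:=\pt_tF+v_0\cdot\nabla F,\qquad v:=v_0-E\,\overline{\nabla F}/\|\nabla F\|^2 .
\]
Then $\pt_tF+v\cdot\nabla F=0$.

In the cones about the multiple lines, define $\rho$, $M$ as in \S\ref{gradient}. Elsewhere put $\rho:=\|p\|$, $M:=\|p\|^{m-1}$. By (S1) and (S2), Lemma \ref{grad} is uniform in $t$. So $\|\nabla F\|\approx M$ everywhere, and by Cauchy's inequality (\ref{R}) also bounds $\pt_tR$.

In the coordinates $(X,y,t)$, $X:=x-\gamma$, the derivation $\pt_t+v_\gamma$ is $\pt_t+\beta_\gamma\pt_y$. It annihilates $a_\gamma$, and $\beta_\gamma=O(|y|)$. So in the cones, wherever $|X|\lesssim\rho$,
\begin{equation}\label{E}
(\pt_t+v_\gamma)F=O(|X|M),\qquad E=(\pt_t+v_\gamma)F+(v_0-v_\gamma)\cdot\nabla F=O(|X|M).
\end{equation}
Outside the cones $E=O(\|p\|^m)$. Thus $E=O(\rho M)$ everywhere, and $v$ extends continuously with $v=v_\gamma$ on $x=\gamma$.

Take a point with $\rho>0$, and let $\mathbf c$ be the value of $v_0$ there. On a ball in $\C^3$ of radius a small multiple of $\rho$, both $\rho$ and $M$ vary by bounded factors. On this ball the holomorphic function $\pt_tF+\mathbf c\cdot\nabla F$ equals $E+O(\rho M)=O(\rho M)$. Cauchy's inequalities give $dE=O(M)$ and $d(\nabla F)=O(M/\rho)$ at the centre. Hence $dv$ is bounded, and $v$ is Lipschitz.

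\medskip

\textit{{\rm(b)} implies {\rm(d)}.} We show that this $V=\pt_t+v$ is tame. The required inequalities hold because $v$ is Lipschitz and equals $v_\gamma$ on $x=\gamma$.

Let $\Pi_\infty:=\prod(x-\gamma_j)^{n_j}$, taken over the multiple roots of $F$. It divides $\pt_tF$ and $\nabla F$, and $\nabla F/\Pi_\infty$ has no zero off the $t$-axis, by Lemma \ref{grad}. So $v$ is a quotient of real analytic germs whose denominator has no zero off the axis.

At a free point of a chart $(\gamma,q)$, $M$ is comparable to the modulus of a monomial $\mu$ in $Z$, $s$. So $\nabla F/\mu$ is holomorphic and non-zero. By (\ref{E}) and Lemma \ref{interp}(3), $E/(X\mu)$ is real analytic. Hence so is $(v-v_\gamma)/X$, and $V$ lifts analytically. On the blow-up, take $\mu=s^{m-1}$; then $E/s^m$ and $v/s$ are real analytic. Thus Lemma \ref{flow} applies, and $H$ is bi-Lipschitz since $v$ is Lipschitz.

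It remains to remove the substitution $\sigma\mapsto\sigma^N$. For $\sigma\ge0$, $P(p(\sigma),t,\tau)$ is a convergent series in $\sigma^{1/N}$, with coefficients real analytic in $(t,\tau)$. By (\ref{ode}), each of its $\tau$-derivatives at $\tau=0$ is a quotient of real analytic functions of $\sigma$. So the coefficients of the non-integral powers of $\sigma$ are flat at $\tau=0$, hence zero.

The series is therefore analytic in $\sigma$. It does not vanish for $\sigma\ne0$, since $\|P\|\approx\|p(\sigma)\|$ for $\sigma>0$. By analytic continuation it solves (\ref{ode}) for $\sigma<0$ as well. This completes the proof.\qed

\section{Appendix. Homogeneous Forms}

\begin{lem}\label{homog}
Let $L\mapsto L'$ be a bijection of tangent lines preserving multiplicities. Take frames normal for $\hat f$ and for $\hat g$, and define $\Theta_L$ by {\rm(\ref{ThetaL})}. Then there is a semialgebraic $C^1$ diffeomorphism $\Theta$ of $\C^2-\{0\}$, commuting with multiplication by $\C^*$, such that $\hat g\circ\Theta=\hat f$, and $\Theta=\Theta_L$ near each $L$.
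\end{lem}

\begin{proof}
Number the lines $L_1,\dots,L_e$. Put $\nu_i:=k_{L_i}/\kappa$ and $n:=\sum\nu_i$. Choose a diffeomorphism $\theta$ of $\C P^1$ equal to $\theta_{L_i}$ near each $L_i$.

The curves $\hat f=1$ and $\hat g=1$ are $\Z/n$-coverings of the punctured spheres, with monodromy $-\nu_i$ about $L_i$ and $L_i'$. So $\theta$ lifts equivariantly. The lift extends by homogeneity to a diffeomorphism $\Theta$ with $\hat g\circ\Theta=\hat f$. Near $L_i$ it is $\Theta_{L_i}$ times an $n$-th root of unity. These roots form an element of $(\Z/n)^e$, which we must cancel. Let $\mathbf e_i$ be the standard generators of this group.

Consider the Dehn twist about a circle enclosing the $L_i$, $i\in S$. It has a lift which is the identity outside the circle, and the deck transformation $\pm\sum_{i\in S}\nu_i$ inside. Using $S=\{i\}$ and $S=\{i,j\}$, we can change our element by any combination of
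\[
\nu_i\mathbf e_i,\qquad\nu_j\mathbf e_i+\nu_i\mathbf e_j .
\]
These generate $(\Z/n)^e$. Indeed, let $\pi$ be a homomorphism to $\Z/\ell$, $\ell$ prime, which kills them. Some $\nu_j$ is prime to $\ell$. Then $\pi(\mathbf e_j)=0$, and so $\pi(\mathbf e_i)=0$ for all $i$. Hence we can arrange that $\Theta=\Theta_{L_i}$ near every $L_i$.

Finally, view $\C P^1$ as the unit sphere in $\R^3$. Approximate $\theta$ in $C^1$ by a polynomial map, patch this with the algebraic maps $\theta_{L_i}$ using semialgebraic cut-off functions, and project to the sphere. We obtain a semialgebraic $C^1$ diffeomorphism close to $\theta$. Its lift close to $\Theta$ has the same roots of unity, and is the required map.
\end{proof}

\end{document}
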